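\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\title{On the Brezis--Peletier Problem for the Hessian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Brezis--Peletier problem for the slightly subcritical $k$-Hessian equation, for all $2\le k<n/2$ and all smooth strictly $(k-1)$-convex domains. Solutions whose Sobolev quotient tends to the best constant blow up, at an explicit rate, at an interior critical point of a Hessian Robin function. For least energy solutions this point is a global minimum. In uniformly convex domains we describe the blow-up of arbitrary solutions, with no assumption on the energy. This extends the theorems of Han and Rey to a fully nonlinear equation.
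\end{abstract}

\section{Introduction}
For a symmetric $n\times n$ matrix $A$, let $S_k(A)$ be the $k$-th elementary symmetric function of its eigenvalues, and let $\Gamma_k=\{A:S_1(A),\dots,S_k(A)>0\}$. A $C^2$ function is admissible if its Hessian lies in $\Gamma_k$. Throughout, $2\le k<n/2$, and $\Omega\subset\R^n$ is a smooth bounded strictly $(k-1)$-convex domain: the first $k-1$ elementary symmetric functions of the principal curvatures of $\partial\Omega$ are positive. We set
\begin{gather*}
a=\frac{n-2k}{k},\qquad k^*=\frac{n(k+1)}{n-2k},\qquad p_*=k^*-1=\frac{n+2}{a},\qquad \kappa=\binom nk a^k,\\
\Psi(x)=-|x|^{-a},\qquad U_\lambda(x)=-(\lambda^2+|x|^2)^{-a/2},\qquad U=U_1 .
\end{gather*}
Then $S_k(D^2U_\lambda)=\kappa\lambda^2|U_\lambda|^{p_*}$. This function has integral $m_0=\kappa|B_1|$, and the Hessian measure of $\Psi$ is $\mu_k[\Psi]=m_0\delta_0$.

Let $I(u)=\int_\Omega(-u)S_k(D^2u)\,dx$ and $I_0=\kappa\int_{\R^n}|U|^{k^*}dx$. Wang \cite{W94} proved the sharp inequality
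\begin{equation}\label{sob}
I(u)\ge\Lambda_0\|u\|_{L^{k^*}(\Omega)}^{k+1},\qquad \Lambda_0=I_0\,(I_0/\kappa)^{-(k+1)/k^*},
\end{equation}
for admissible $u\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$. We are concerned with the associated nearly critical problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
S_k(D^2u)=\kappa|u|^{p},\quad u<0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{array}\right.\qquad p=p_*-\eps,\quad \eps\to0^+ .
\end{equation}
A solution means an admissible function in $C^2(\Omega)\cap C^{0,1}(\overline\Omega)$. It is then smooth in $\Omega$.

Tso \cite{Tso} showed that $p_*$ is the critical exponent for solvability. For $k<p<p_*$, Chou and Wang \cite{CW} used a descent gradient flow to construct a solution at the mountain pass level; see also \cite[\S6]{W09}, and \cite[\S5]{HK} for the identification of the level. Since the nonlinearity is homogeneous, this level is the infimum over rays of the maximum of the functional. Their solution is therefore a \emph{least energy solution}, that is, it attains
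\[
\Lambda_\eps=\inf Q_\eps,\qquad Q_\eps(u)=I(u)\big/\|u\|_{L^{k^*-\eps}(\Omega)}^{k+1},
\]
where the infimum is over the functions in \eqref{sob}.

Let us recall the semilinear case $k=1$. Atkinson and Peletier \cite{AP} found the exact blow-up rate in a ball. Brezis and Peletier \cite{BP} conjectured that, in any domain, solutions with $Q_\eps\to\Lambda_0$ concentrate at a critical point of the Robin function, whose value determines the rate. The conjecture was proved by Han \cite{Han} and Rey \cite{Rey}. Least energy solutions select a minimum of the Robin function \cite{FW}, and solutions with several bubbles were described in \cite{BLR}.

For $k\ge2$, radial solutions in a ball were studied by Chou, Geng and Yan \cite{CGY}. Recently Dai, Fu, Gui and Qin \cite{DFGQ} classified the entire solutions of the critical equation. As far as we know, neither the location nor the rate of blow-up has been determined without radial symmetry.

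Our first result provides the Robin function of $S_k$. Green functions of $S_k$ were studied in \cite{TW3,GMZ}; the point here is the dependence on the pole.

\begin{thm}\label{T1}
For $x\in\Omega$ there is a unique $k$-convex function $G_x\in C(\overline\Omega\setminus\{x\})$ such that $\mu_k[G_x]=m_0\delta_x$, $G_x=0$ on $\partial\Omega$, and $G_x-\Psi(\cdot-x)$ is bounded. As $y\to0$,
\[
G_x(x+y)=-|y|^{-a}+\tau(x)+b(x)\cdot y+o(|y|).
\]
The Robin function $\tau$ is positive, belongs to $C^1(\Omega)$, and satisfies $D\tau=\frac{k+1}{k}\,b$.
\end{thm}

In what follows $u_j$ solves \eqref{P} with $\eps=\eps_j\to0^+$, and
\[
M_j=\max_\Omega|u_j|,\qquad
K=\frac{k^*m_0}{I_0}=\frac{k^*\,\Gamma(\frac n2+\frac n{2k})}{\Gamma(\frac n2+1)\,\Gamma(\frac n{2k})}.
\]

\begin{thm}\label{T2}
Suppose that $Q_{\eps_j}(u_j)\to\Lambda_0$, or equivalently $I(u_j)\to I_0$. Then, along a subsequence, there is $x_0\in\Omega$ with $D\tau(x_0)=0$ such that $M_j^{1/k}u_j\to G_{x_0}$ locally uniformly in $\overline\Omega\setminus\{x_0\}$ and
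\[
\lim_{j\to\infty}\eps_jM_j^{(k+1)/k}=K\tau(x_0).
\]
\end{thm}

\begin{thm}\label{T3}
Least energy solutions satisfy the hypothesis of Theorem \ref{T2}, and for them $\tau(x_0)=\min_\Omega\tau$.
\end{thm}

In convex domains no hypothesis on the solutions is needed.

\begin{thm}\label{T4}
Let $\Omega$ be uniformly convex and let $u_j$ be arbitrary solutions. Then, along a subsequence, there are distinct points $\xi_1,\dots,\xi_N\in\Omega$, $N\ge1$, and numbers $\alpha_i\ge1$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $I(u_j)\to NI_0$.
\item[\rm(ii)] $M_j^{1/k}u_j\to G$ locally uniformly in $\overline\Omega\setminus\{\xi_1,\dots,\xi_N\}$, where $\mu_k[G]=m_0\sum_i\alpha_i^k\delta_{\xi_i}$.
\item[\rm(iii)] For each $i$ there is $\tau_i>0$ such that
\[
G(\xi_i+y)=\alpha_i\big(-|y|^{-a}+\tau_i\big)+o(|y|),\qquad \lim_{j\to\infty}\eps_jM_j^{(k+1)/k}=K\alpha_i^{k+1}\tau_i .
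\]
\end{enumerate}
\end{thm}

For $k=1$ one knows that $N=1$ in convex domains \cite{GT}. We do not know whether this holds for $k\ge2$.

The main new difficulty is at the boundary. Han's argument there uses the Kelvin transform, which does not preserve $S_k$. Moreover, every convex function of one variable solves $S_k=0$, so a bounded sequence of rescaled solutions may lose its boundary values in the limit. We exclude boundary concentration by combining a capacity estimate (Lemma \ref{cap}) with a Pohozaev inequality centered outside $\Omega$ (Lemma \ref{glob}).

Our interior analysis follows the scheme of isolated simple blow-up points of Schoen and Li \cite{Li}, in the form of the first contact radius used in \cite{Zh} and \cite[\S6]{DFGQ}. A B\^ocher expansion and the stability of the Pohozaev integral for $S_k$ already appear in \cite{DFGQ}; see also \cite{MZ}. We prove the versions that we need, which include the linear term and a varying exponent.

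Section 2 collects the tools, and Section 3 treats the Robin function. The interior analysis is carried out in Section 4. Sections 5, 6 and 7 contain the proofs of Theorems \ref{T2}, \ref{T3} and \ref{T4}.

\section{Preliminaries}
We write $S_k[u]=S_k(D^2u)$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. We always take $\eps$ so small that $ap>n+1$, and we often drop the index from $p_j$.

The function $S_k^{1/k}$ is superadditive on $\overline\Gamma_k$. The Newton tensors $T_l=\partial S_{l+1}/\partial A$ are divergence free when $A=D^2u$. They satisfy $T_k=S_k\,\mathrm{Id}-T_{k-1}A$ and $T_{k-1}:A=kS_k$, and $T_{k-1}(A):B\ge0$ for $A,B\in\overline\Gamma_k$. Put
\[
\Theta^{il}[u]=uT_k^{il}+u_i(T_{k-1}Du)^l,\qquad P_z^l[u]=(x-z)_i\,\Theta^{il}[u]-u\,(T_{k-1}Du)^l .
\]
Differentiation gives the Pohozaev identities
\begin{equation}\label{poh}
\partial_l\Theta^{il}=(k+1)u_iS_k[u],\qquad
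\operatorname{div}P_z=\big((k+1)(x-z)\cdot Du+(n-2k)u\big)S_k[u].
\end{equation}
If $S_k[u]=\theta|u|^p$ with $\theta$ constant and $u<0$, the last expression equals
\begin{equation}\label{poh2}
\frac{(n-2k)\eps}{p+1}\,|u|S_k[u]-\frac{(k+1)\theta}{p+1}\operatorname{div}\big(|u|^{p+1}(x-z)\big).
\end{equation}

An upper semicontinuous function is $k$-convex if its Hessian lies in $\overline\Gamma_k$ in the viscosity sense. Such functions are subharmonic. For $f\ge0$, extended by zero, the Wolff potential is
\[
W_f(x,R)=\int_0^R\Big(t^{2k-n}\int_{B_t(x)}f\Big)^{1/k}\frac{dt}t,\qquad W_f=W_f(\cdot,\infty).
\]
Splitting the integral, and using the maximal theorem for the second bound, one gets
\begin{equation}\label{wol}
\|W_f\|_\infty\le C\|f\|_\infty^{a/n}\|f\|_1^{2/n},\qquad
\|W_f\|_q^k\le C\|f\|_s\quad\text{if }\ \frac1s=\frac kq+\frac{2k}n<1,\ q<\infty .
\end{equation}
We shall use the following known results.
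\begin{enumerate}
\item[(A)] \cite{TW1,TW2} The class of $k$-convex functions is closed under $L^1_{loc}$ convergence, and $\mu_k$ is weakly continuous on it. If $u,v$ are $k$-convex in a bounded open set $O$ and continuous on $\overline O$, with $\mu_k[u]\ge\mu_k[v]$ in $O$ and $u\le v$ on $\partial O$, then $u\le v$ in $O$.
\item[(B)] \cite{CNS,TW1} The Dirichlet problem for $\mu_k[u]=f\,dx$ in $\Omega$, with continuous data and $f\ge0$, has a continuous $k$-convex solution. It is smooth on $\overline\Omega$ if the data are smooth and $f>0$.
\item[(C)] \cite{Tr} If $u$ is continuous and $k$-convex in $B_R$ and $\mu_k[u]=f\,dx$, then
$\operatorname{osc}_{B_r}u\le C(r/R)^{1/2}\big(\operatorname{osc}_{B_R}u+R^2\|f\|_\infty^{1/k}\big)$ for $r<R$.
\item[(D)] \cite{La}, \cite[\S7]{PV} If $u\le0$ is $k$-convex in $B_{3R}(x)$ and $\mu_k[u]=f\,dx$, then
\[
cW_f(x,R/8)\le|u(x)|\le CW_f(x,2R)+C\inf_{B_R(x)}|u| .
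\]
The solution in (B) with zero boundary values satisfies $|u|\le CW_f$ in $\Omega$. This estimate is invariant under dilations.
\item[(E)] \cite{CW} Bounded smooth admissible solutions of $S_k[u]=f(u)$, with $f$ smooth and bounded below by a positive constant, satisfy an interior gradient estimate. If $w$ is admissible, $w>u$ in $O$ and $w=u$ on $\partial O$, then $(w-u)^4|D^2u|\le C$ in $O$, where $C$ depends on $f$ and on the $C^1$ norms of $u$ and $w$.
\item[(F)] \cite[Theorem 1.6]{DFGQ} Every negative admissible $C^2$ solution of $S_k[v]=\kappa|v|^{p_*}$ in $\R^n$ is a translate of a multiple of some $U_\lambda$.
\end{enumerate}

Let $\rho\in C^\infty(\overline\Omega)$ be the admissible solution of $S_k[\rho]=1$ with $\rho=0$ on $\partial\Omega$. Let $\xi\in\partial\Omega$, and let $w$ be continuous and $k$-convex with $w=0$ on $\partial\Omega$. If $-C_0\le w\le0$ and $\mu_k[w]\le C_0\,dx$ in $\Omega\cap B_\delta(\xi)$, then comparison with $C\rho-C_0\delta^{-2}|x-\xi|^2$ gives
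\begin{equation}\label{bar}
|w(x)|\le C(C_0,\delta,\Omega)\,|x-\xi|\quad\text{in }\Omega\cap B_\delta(\xi).
\end{equation}

Let $\cE(\Omega)$ be the class of solutions in (B) with zero boundary values; we still write $S_k[u]$ for the density $f$. By comparison, they are uniform limits of smooth admissible functions whose densities converge uniformly. Hence \eqref{sob} and $Q_\eps\ge\Lambda_\eps$ hold on $\cE(\Omega)$. The second variation of $I$ is $(k+1)\int T_{k-1}D\varphi\cdot D\varphi\ge0$, so that
\begin{equation}\label{conv}
I(u)-I(v)\ge(k+1)\int_\Omega(v-u)S_k[v]\qquad\text{for }u,v\in\cE(\Omega).
\end{equation}

With $r=|y|$, the eigenvalues of $D^2\Psi(y)$ are $ar^{-a-2}(-a-1,1,\dots,1)$. Thus $D^2\Psi\in\Gamma_{k-1}\cap\partial\Gamma_k$, and the linearization of $S_k$ at $\Psi$ is a positive function times the uniformly elliptic operator
\[
\cL=\partial_r^2+\frac{a+1}{r}\,\partial_r+\frac{a+1}{(n-1)r^2}\,\Delta_{S^{n-1}} .
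\]
We have $\cL\Psi=0$, and $k$-convex functions are viscosity subsolutions of $\cL$ away from the origin.

\begin{lemma}\label{smp}
Let $G$ be $k$-convex in a connected open set $D\subset\R^n\setminus\{0\}$.
\begin{enumerate}
\item[\rm(i)] If $G\le c\Psi$ with equality at some point, then $G\equiv c\Psi$.
\item[\rm(ii)] If $G$ is continuous, $\mu_k[G]=0$, and $G\ge\Psi$ with equality at some point, then $G\equiv\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the strong maximum principle for $\cL$. If (ii) fails, there is a ball $B\Subset D$ with $G>\Psi$ in $B$ and $G=\Psi$ at some $y_0\in\partial B$. Let $\varphi$ be Hopf's barrier: it is positive in $B$, negative outside $\overline B$, and $\cL\varphi>0$ near $\partial B$. For small $\eta>0$ the function $\Psi+\eta\varphi$ is admissible near $\partial B$. By (A) it touches $G$ from below at $y_0$. Applying (A) to $\Psi+\eta\varphi+\eta'(s^2-|y-y_0|^2)$ in $B_s(y_0)$, with $s,\eta'>0$ small, gives a contradiction.
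\end{proof}

\begin{lemma}\label{sav}
For every $\delta>0$ there is $\eta>0$ with the following property. Let $w$ be continuous and $k$-convex in $\{1/2<|y|<2\}$, with $\mu_k[w]=\theta|w|^pdy$, $0\le\theta\le\eta$ and $|w-\Psi|\le\eta$. Then $\|w-\Psi\|_{C^{2,1/2}(\{2/3\le|y|\le3/2\})}\le\delta$.
\end{lemma}
\begin{proof}
For $s\ge0$ let $F(A,s)=\sup\{t:A-t\,\mathrm{Id}\in\overline\Gamma_k,\ S_k(A-t\,\mathrm{Id})\ge s\}$. This function is nondecreasing in $A$. Near $(D^2\Psi,0)$ it is smooth and uniformly elliptic, by the implicit function theorem. By (A), $w$ is a viscosity solution of $F(D^2w,\theta|w|^p)=0$.

Let $V$ be the radial solution of this equation having the same Cauchy data as $\Psi$ on $|y|=1$. Then $V\to\Psi$ smoothly as $\theta\to0$. The difference $w-V$ solves the equation with operator $\widetilde F(A,z,y)=F(D^2V+A,\theta|V+z|^p)$. This operator is monotone in $A$, vanishes at $(A,z)=(0,0)$, and is $C^2$ and uniformly elliptic near that point, with uniform bounds. For such operators, Savin's theorem \cite{Sa} states that viscosity solutions which are small in $L^\infty$ are small in $C^{2,1/2}$ in the interior.
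\end{proof}

\section{The Robin Function}
\begin{lemma}\label{exp}
Let $G\in C(\overline B_R\setminus\{0\})$ be $k$-convex in $B_R$, with $|G|\le C|y|^{-a}$ and $\mu_k[G]=m_0\delta_0$. Then $h=G-\Psi$ satisfies
\begin{equation}\label{mm}
\min_{\partial B_r}h\le h\le\max_{\partial B_r}h\quad\text{in }B_r\setminus\{0\},\qquad 0<r\le R .
\end{equation}
Moreover, $G$ is smooth in a punctured neighborhood of $0$, and there are $\tau\in\R$, $b\in\R^n$ and $\gamma>0$ such that
\begin{equation}\label{ex}
D^l(h-\tau-b\cdot y)=O(|y|^{1+\gamma-l}),\qquad l=0,1,2 .
\end{equation}
For small $r$,
\begin{equation}\label{flux}
\int_{\partial B_r}P_0[G]\cdot\nu=(n-2k)m_0\tau,\qquad \int_{\partial B_r}\Theta[G]\nu=(k+1)m_0b .
\end{equation}
\end{lemma}
\begin{proof}
Choose $y_j\to0$ realizing $c=\liminf_{y\to0}G/\Psi$, and put $r_j=|y_j|$. By (C), a subsequence of $r_j^aG(r_j\,\cdot)$ converges locally uniformly in $\R^n\setminus\{0\}$ and in $L^1_{loc}(\R^n)$. The limit lies below $c\Psi$ and touches it, so it equals $c\Psi$ by Lemma \ref{smp}. Its Hessian measure is $m_0\delta_0$, hence $c=1$. Thus $G=(1+o(1))\Psi$ on $\partial B_{r_j}$. Comparing $G$ with $(1\pm\delta)\Psi+\mathrm{const}$ in $B_r\setminus B_{r_j}$, and letting $j\to\infty$ and $\delta\to0$, we obtain \eqref{mm}.

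Since $h$ is bounded, Lemma \ref{sav} applies to $r^aG(r\,\cdot)$ for small $r$. So $S_k[G]-S_k[\Psi]=0$ is a uniformly elliptic linear equation for $h$ with H\"older coefficients. By Schauder estimates on dyadic annuli, $G$ is smooth, $D^2h=O(r^{-2})$, and the equation reads
\begin{equation}\label{lin}
\cL h+E:D^2h=0,\qquad E=O(r^a)\ \text{ in the scaled }C^{1/2}\text{ norm}.
\end{equation}

On spherical harmonics of degree $l$, the homogeneous solutions of $\cL$ have degrees $\gamma_l\ge0$ and $-a-\gamma_l$, where $\gamma_l(\gamma_l+a)=\frac{a+1}{n-1}l(l+n-2)$. Thus $\gamma_0=0$, $\gamma_1=1$ and $\gamma_2>1$. For $0<\beta<\gamma_2$ with $\beta\ne1$ it follows that
\begin{equation}\label{sep}
|g|\le1,\quad|\cL g|\le r^{\beta-2}\quad\Longrightarrow\quad|g-\ell|\le Cr^\beta\ \text{ near }0,
\end{equation}
where $\ell$ is affine, and is constant if $\beta<1$. Indeed, the modes $l=0,1$ are handled by variation of constants. The $L^2(S^{n-1})$ norm $\phi(r)$ of the remainder is bounded and satisfies
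\[
\phi''+(a+1)\phi'/r-\gamma_2(\gamma_2+a)\phi/r^2\ge-Cr^{\beta-2}.
\]
Hence $\phi\le Cr^\beta$, and interior estimates give the pointwise bound.

If $h-\ell=O(r^\beta)$ for an affine $\ell$ and some $\beta\ge0$, then \eqref{lin} gives $D^2h=O(r^{\beta-2})$ and $\cL h=O(r^{\beta+a-2})$. Starting from $\beta=0$, finitely many applications of \eqref{sep} yield \eqref{ex}.

By \eqref{poh}, the fluxes in \eqref{flux} do not depend on $r$. Replacing $G$ by $\Psi+\tau+b\cdot y$ changes them by $O(r^\gamma)$. To compute the new fluxes, replace $\Psi$ inside $B_{r/2}$ by a smooth radial function $\widetilde\Psi$, so that $\int_{B_r}S_k[\widetilde\Psi]=m_0$, and use \eqref{poh}. The odd terms integrate to zero. The flux of $P_0[\Psi]$ vanishes, because it is both constant and homogeneous of degree $-a$ in $r$. What remains is \eqref{flux}.
\end{proof}

Let $\phi$ be smooth, convex and nondecreasing, with $\phi''=0$ outside a sufficiently negative half-line. Near the pole, $S_k[\phi(G)]=\phi'^{\,k-1}\phi''\,T_{k-1}DG\cdot DG$. The flux of $T_{k-1}DG$ through the level sets of $G$ near the pole is $km_0$. Hence, by the coarea formula,
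\begin{equation}\label{co}
\int\zeta(G)\,S_k[\phi(G)]\,dy=m_0\int\zeta\,d(\phi'^{\,k})\qquad\text{for bounded continuous }\zeta .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{T1}.}
\step1 Let $w_\lambda\in\cE(\Omega)$ solve $S_k[w_\lambda]=S_k[U_\lambda(\cdot-x)]$. By (A), $w_\lambda-U_\lambda(\cdot-x)$ lies between the minimum and the maximum of $|U_\lambda(\cdot-x)|$ on $\partial\Omega$. By (C) and \eqref{bar}, a subsequence converges as $\lambda\to0$ to a function $G_x$ with the required properties, and
\[
(\operatorname{diam}\Omega)^{-a}\le G_x-\Psi(\cdot-x)\le d(x)^{-a}.
\]
Uniqueness follows by comparing one solution with $1+\delta$ times another. Lemma \ref{exp} gives the expansion, with $\tau\ge(\operatorname{diam}\Omega)^{-a}$ and with constants locally uniform in $x$.

\step2 Let $x'=x+z$ with $z$ small, and put $g(y)=G_{x'}(x'+y)-G_x(x+y)$. By \eqref{bar}, $|g|\le C|z|$ on the boundary of $(\Omega-x)\cap(\Omega-x')$. The comparison used for uniqueness gives the same bound inside. Near $0$, $g$ solves an equation of the form \eqref{lin}. Hence, by Schauder estimates and \eqref{sep} with $\beta=\min(a,1/2)$,
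\begin{equation}\label{g}
|D^lg|\le C|z||y|^{-l}\ \ (l\le2),\qquad |g-\tau(x')+\tau(x)|\le C|z||y|^\beta .
\end{equation}
In view of \eqref{flux}, $b$ is continuous.

Fix a small $r$. Take $\phi$ as above, with $\phi(t)=t$ for $t\ge-r^{-a}$ and $\phi$ constant for $t\le-2r^{-a}$. Then $u=\phi(G_x)$ and $v=\phi(G_{x'})$ belong to $\cE(\Omega)$, and $I(u)=I(v)$ by \eqref{co}. So \eqref{conv} gives
\[
\int(v-u)S_k[v]\le0\le\int(v-u)S_k[u].
\]
Both densities are supported in an annulus about $x$ with radii comparable to $r$, and $\|v-u\|_{C^2}\le C_r|z|$ there. Therefore $\int(v-u)S_k[u]=O_r(|z|^2)$. On this annulus, \eqref{g} shows that
\[
v-u=-z\cdot Du+\phi'(G_x)\big(\tau(x')-\tau(x)+O(|z|r^\beta)\big)+O_r(|z|^2).
\]
Now $\int Du\,S_k[u]=m_0b(x)$ by \eqref{poh} and \eqref{flux}, while $\int\phi'(G_x)S_k[u]=\frac{k}{k+1}m_0$ by \eqref{co}. Thus
\[
\Big|\tau(x+z)-\tau(x)-\frac{k+1}{k}\,b(x)\cdot z\Big|\le C|z|r^\beta+C_r|z|^2 .
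\]
Since $r$ is arbitrary, $D\tau=\frac{k+1}kb$. \hfill$\square$

\section{Interior Blow-up Analysis}
In this section $L_j\to\infty$, $p_j=p_*-\eps_j$ with $\eps_j\to0^+$, and $v_j$ are admissible solutions of
\begin{equation}\label{v}
S_k[v_j]=\kappa|v_j|^{p_j},\qquad -1=v_j(0)\le v_j<0\quad\text{in }B_{L_j}.
\end{equation}

\begin{lemma}\label{bub}
We have $v_j\to U$ locally uniformly in $\R^n$.
\end{lemma}
\begin{proof}
By (A) and (C), every subsequence has a locally uniform limit $v$ with $\mu_k[v]=\kappa|v|^{p_*}dy$. Being subharmonic and nonconstant, $v$ is negative and does not attain its supremum. By (F) it suffices to show that $v\in C^2$.

Given $y_0$, choose $r>|y_0|$ with $\sup_{B_r}v>v(y_0)$. Let $w_R$ solve $\mu_k[w_R]=0$ in $B_R$ with $w_R=v$ on $\partial B_R$. Then $v\le w_R\le0$, and $\operatorname{osc}_{B_r}w_R\to0$ as $R\to\infty$ by (C). Hence $w_R(y_0)>v(y_0)$ for large $R$. Mollifying and perturbing $w_R$, we get a smooth admissible $w$ on a slightly smaller ball, with $w<v$ on its boundary and $w(y_0)>v(y_0)$. Now (E), applied in $\{v_j<w\}$, bounds $D^2v_j$ near $y_0$. The Evans--Krylov estimate completes the proof.
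\end{proof}

\begin{lemma}\label{reg}
There is $\eta_1>0$ such that the following holds. Let $v$ be admissible, with $S_k[v]=\kappa|v|^p$ and $-1\le v<0$ in a ball $B_{2R}$. Put $m=\int_{B_{2R}}|v|^p$ and $H=\sup_{B_{2R}}|v|$. If $m^2H\le\eta_1$, then $\sup_{B_R}|v|\le CR^{-n}\int_{B_{2R}}|v|$.
\end{lemma}
\begin{proof}
Let $\phi(s)=\sup_{B_s}|v|$. For $R\le s<s'\le2R$, (D) and \eqref{wol} give
\[
\phi(s)\le C(s'-s)^{-n}\int_{B_{2R}}|v|+Cm^{2/n}\phi(s')^{ap/n}.
\]
Since $ap>n+1$, the last term is at most $C(m^2H)^{1/n}\phi(s')\le\frac12\phi(s')$. The standard iteration lemma absorbs it.
\end{proof}

\begin{lemma}\label{loc}
Suppose that $R_j\to\infty$ and $|v_j|\le C|U|$ in $B_{cR_j}\subset B_{L_j}$ for some $c>0$. Then a subsequence of $G_j=R_j^av_j(R_j\,\cdot)$ converges locally uniformly in $B_c\setminus\{0\}$ to a function $G$ as in Lemma \ref{exp}. Its coefficients satisfy
\[
b=0,\qquad K\tau=\lim_{j\to\infty}\eps_jR_j^a .
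\]
\end{lemma}
\begin{proof}
We have $S_k[G_j]=\theta_j|G_j|^p$ with $\theta_j=\kappa R_j^{n-ap}\to0$, so (C) gives the convergence. By Lemma \ref{bub} and dominated convergence, $S_k[G_j]\,dy\to m_0\delta_0$ and
\[
\int_{B_r}|G_j|S_k[G_j]=R_j^a(I_0+o(1))\qquad\text{for }0<r<c.
\]
Fix a small $r$. Since $G-\Psi$ is bounded, Lemma \ref{sav} applies to $r^aG_j(r\,\cdot)$ for large $j$. Hence $G_j\to G$ in $C^2$ near $\partial B_r$. Integrating \eqref{poh} and \eqref{poh2} over $B_r$, we find
\[
\int_{\partial B_r}\Theta[G_j]\nu=O(\theta_j),\qquad
\int_{\partial B_r}P_0[G_j]\cdot\nu=\frac{(n-2k)\eps_j}{p+1}R_j^a(I_0+o(1))+O(\theta_j).
\]
The assertion follows from \eqref{flux}.
\end{proof}

\begin{lemma}\label{simple}
There is $c>0$ such that $|v_j|\le2|U|$ in $B_{cL_j}$ for all large $j$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, there are points $y_j$ with $R_j=|y_j|=o(L_j)$ such that $|v_j|\le2|U|$ in $B_{R_j}$, with equality at $y_j$. By Lemma \ref{bub}, $R_j\to\infty$. The functions $G_j=R_j^av_j(R_j\,\cdot)$ are negative, subharmonic and bounded in $L^1(B_1)$. So a subsequence converges in $L^1_{loc}(\R^n)$ to a $k$-convex function $G\le0$. Lemma \ref{loc} describes $G$ in $B_1$ and gives $\tau\ge0$.

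For $0<\delta<1$, the function $G-(1-\delta)\Psi$ is a subsolution of $\cL$. It is negative near $0$ and has nonpositive upper limit at infinity. Hence $G\le\Psi$. Since $\tau\ge0$, \eqref{mm} shows that $G$ touches $\Psi$, and so $G\equiv\Psi$ by Lemma \ref{smp}.

By (A), the integral of $|v_j|^p$ over $B_{R_j/2}(y_j)$ therefore tends to zero. Lemma \ref{reg} shows that $G_j$ is bounded in $B_{1/4}(y_j/R_j)$. Then (C) and the $L^1$ convergence give $|G_j(y_j/R_j)|\to1$. But this quantity tends to $2$ by the choice of $y_j$.
\end{proof}

\section{The Single Bubble Case}
We need two lemmas about the boundary. Let $x_j\in\Omega$ and $0<s_j\le C$ satisfy $d(x_j)\le Cs_j$. Along a subsequence, $D_j=(\Omega-x_j)/s_j$ converges to a domain $D$, which is a half-space or is similar to $\Omega$. The functions $\rho_j=s_j^{-1}\rho(x_j+s_j\,\cdot)$ converge in $C^1_{loc}$ to a defining function $\rho_\infty$ of $D$, with $D\rho_\infty\ne0$ on $\partial D$.

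\begin{lemma}\label{cap}
Let $w_j\in C^\infty(D_j)\cap C(\overline D_j)$ be admissible and vanish on $\partial D_j$. Assume that $w_j\to w$ a.e.\ in $D$ and that $\sup_j\int_{\{w_j<-\eta\}}S_k[w_j]<\infty$ for every $\eta>0$. Then $\operatorname{ess\,sup}_{D\cap B}w=0$ for every ball $B$ centered on $\partial D$.
\end{lemma}
\begin{proof}
Suppose that $w\le-3\eta<0$ in $D\cap B$. For $t>0$ let $\varphi=\frac\eta2(e^{t\rho_j}+U-3)$. This function is admissible in $D_j$, and $-2\eta<\varphi<-\eta$. Since $T_{k-1}(D^2U)$ is positive definite,
\[
S_k[\varphi]\ge(\eta/2)^kS_k\big(D^2U+t^2e^{t\rho_j}D\rho_j\otimes D\rho_j\big)\ge c\,t^2e^{t\rho_j}|D\rho_j|^2\quad\text{in }D_j\cap B .
\]
We can write $S_k[w_j]-S_k[\varphi]=\operatorname{div}(\overline T D(w_j-\varphi))$ with a matrix $\overline T\ge0$. The divergence theorem on regular sublevel sets of $w_j-\varphi$ gives
\[
\int_{\{w_j<\varphi\}}S_k[\varphi]\le\int_{\{w_j<\varphi\}}S_k[w_j]\le C,
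\]
with $C$ independent of $j$ and $t$. By Fatou's lemma, $t^2\int_{D\cap B}e^{t\rho_\infty}|D\rho_\infty|^2\le C$. This is impossible, since the left side is at least $ct$ for large $t$.
\end{proof}

\begin{lemma}\label{glob}
Let $w$ be a positive multiple of a solution of \eqref{P}. Let $Z=\pm(x-z)$ and $\Omega_t=\{x\in\Omega:x-tZ\in\Omega\}$. Suppose that, for some $C_*\in\R$ and all small $t>0$, we have $w(x)-w(x-tZ)\le C_*t$ on $\partial\Omega_t$. Then
\[
\pm\frac{(n-2k)\eps}{p+1}\,I(w)\le kC_*\int_\Omega S_k[w].
\]
\end{lemma}
\begin{proof}
Put $w^t(x)=w(x-tZ)$. Since $|w|^{p/k}$ is Lipschitz, $|S_k[w^t]^{1/k}-S_k[w]^{1/k}|\le C_wt$. By superadditivity and (A), $w+C_wt\rho-C_*t\le w^t$ in $\Omega_t$. Hence
\[
Z\cdot Dw\le C_*-C_w\rho\quad\text{in }\Omega.
\]
Let $-s$ be a regular value of $w$, and let $O=\{w<-s\}$. On $\partial O$ we have $\pm P_z[w+s]\cdot\nu=(Z\cdot Dw)\,T_{k-1}Dw\cdot\nu$. The last factor is nonnegative, and its integral is $k\int_OS_k[w]$. Integrate \eqref{poh} for $w+s$ over $O$ and let $s\to0$. Then $\rho\to0$ on $\partial O$, and \eqref{poh2} gives the result.
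\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.} Let $u_j(x_j)=-M_j$ and $d_j=d(x_j)$, and put
\begin{equation}\label{res}
\lambda_j=M_j^{-(p-k)/(2k)},\qquad v_j=M_j^{-1}u_j(x_j+\lambda_j\,\cdot),\qquad G_j=\lambda_j^{-a}M_j^{-1}u_j .
\end{equation}
Then $S_k[v_j]=\kappa|v_j|^p$. In integrals we extend $u_j$ and $v_j$ by zero. The hypothesis implies $M_j\ge c$, so $\lambda_j\le C$ and
\begin{equation}\label{en}
\kappa\int|v_j|^{p+1}=M_j^{-a\eps_j/2}I(u_j)\le I_0+o(1).
\end{equation}

\step1 We claim that $d_j/\lambda_j\to\infty$. If not, take $s_j=\lambda_j$ above. By (C), a subsequence of $v_j$ converges locally uniformly in $D$ to some $v$. By (D), $1\le CW_{|v_j|^p}(0)$. Small radii contribute little to this potential because $|v_j|\le1$, and large radii contribute little by \eqref{en} and H\"older's inequality. So $\int_{B_L}|v_j|^p\ge c$ for some $L$. Hence $v\not\equiv0$, and $v<0$ in $D$.

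Let $f_j=\kappa|u_j|^p$, and let $\hat u_j\in\cE(B_j(0))$ have density $f_j$. Then $\hat u_j\le u_j$ in $\Omega$. By \eqref{sob} and H\"older's inequality,
\[
\int|\hat u_j|f_j\le\Lambda_0^{-1/k}\|f_j\|_{k^*/p_*}^{(k+1)/k}\le I_0+o(1)=\int|u_j|f_j+o(1).
\]
Let $\hat v_j$ be the rescaling of $\hat u_j$ as in \eqref{res}. It follows that $\int(v_j-\hat v_j)|v_j|^p\to0$. On the other hand, the lower bound in (D) gives $\hat v_j\le-c_R<0$ in $B_R$, for every $R$ and large $j$. Therefore $v\le-c_R$ in $D\cap B_R$. This contradicts Lemma \ref{cap}, whose hypothesis follows from \eqref{en}.

\step2 Now $M_j\to\infty$, and $v_j\to U$ by Lemma \ref{bub}. Comparing with \eqref{en}, we obtain
\begin{equation}\label{tight}
M_j^{\eps_j}\to1,\qquad \lambda_j^{-a}=(1+o(1))M_j^{(k+1)/k},\qquad \lim_{R\to\infty}\limsup_{j\to\infty}\int_{|y|>R}|v_j|^{p+1}=0 .
\end{equation}
We claim that
\begin{equation}\label{dec}
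|v_j|\le C|U|\quad\text{everywhere}.
\end{equation}
Note that $n(p-k)/(2k)=p+1-a\eps_j/2$, and that the support of $v_j$ has measure $C\lambda_j^{-n}$. So H\"older's inequality and \eqref{tight} make the norm of $|v_j|^{p-k}$ in $L^{n/(2k)}(\{|y|>R\})$ as small as we wish, for large $R$ and $j$. With $q=(n+1)/a<p$, (D) and \eqref{wol} then give
\[
\|v_j\|_q^k\le C_R+\tfrac12\|v_j\|_q^k .
\]
Thus $\int|v_j|^p\le\int|v_j|^q\le C$. By interpolation, the last limit in \eqref{tight} also holds with exponent $p$.

Let $\phi(R)=\sup_{|y|\ge R}|v_j|\le1$. Splitting the Wolff potential at radius $R/2$, we get
\[
\phi(R)\le CR^{-a}+C\phi(R/2)^{ap/n}\Big(\int_{|y|>R/2}|v_j|^p\Big)^{2/n}\le CR^{-a}+2^{-a-1}\phi(R/2)
\]
for $R\ge R_0$ and large $j$. Iteration proves \eqref{dec}. Consequently
\begin{equation}\label{Gj}
\begin{gathered}
|G_j|\le C|x-x_j|^{-a},\qquad S_k[G_j]\le C\lambda_j^2|x-x_j|^{-n-2},\\
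\int_\Omega S_k[G_j]\le C,\qquad I(G_j)=\lambda_j^{-a}(I_0+o(1)).
\end{gathered}
\end{equation}

\step3 Let $x_j\to x_0$, and suppose that $x_0\in\partial\Omega$. Put $z=x_0+\nu(x_0)$ and $Z=x-z$, where $\nu$ is the outer normal. For some $\delta>0$ we have $Z\cdot\nu\le-1/2$ on $\partial\Omega\cap B_{2\delta}(x_0)$. Let $x\in\partial\Omega_t$ with $t$ small. If $x-tZ\in\partial\Omega$, then $G_j(x)-G_j(x-tZ)\le0$. Otherwise $x\in\partial\Omega\setminus B_{2\delta}(x_0)$, and this difference is at most $Ct$ by \eqref{bar} and \eqref{Gj}, with $C$ independent of $j$. Lemma \ref{glob} yields
\begin{equation}\label{up}
\eps_j\lambda_j^{-a}\le C .
\end{equation}

Now take $s_j=d_j$, so that $D$ is a half-space containing $B_1$. Put $R_j=d_j/\lambda_j$ and $\widetilde G_j=R_j^av_j(R_j\,\cdot)$. Along a subsequence, $\widetilde G_j\to G$ locally uniformly in $D\setminus\{0\}$, and $\mu_k[G]=m_0\delta_0$ in $D$. By Lemma \ref{loc} and \eqref{up}, the constant term of $G$ at $0$ is
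\[
K^{-1}\lim_{j\to\infty}\eps_j\lambda_j^{-a}d_j^a=0 .
\]

We also have $G\ge\Psi$. Indeed, given $\eta>0$, choose first $r$ and then $\lambda<r$ so small that $(1+\eta)U_\lambda<G$ on $\partial B_r$. By \eqref{Gj}, $S_k[\widetilde G_j]\le CR_j^{-2}|y|^{-n-2}\le S_k[U_\lambda]$ outside $B_r$ for large $j$. So $(1+\eta)U_\lambda\le\widetilde G_j$ in $D_j\setminus B_r$ by (A). It remains to let $j\to\infty$ and then $\lambda,r,\eta\to0$.

Since the constant term vanishes, \eqref{mm} shows that $G$ touches $\Psi$. By Lemma \ref{smp}(ii), $G\equiv\Psi$ in $D$. This contradicts Lemma \ref{cap}. Hence $x_0\in\Omega$.

\step4 By \eqref{Gj}, (C) and \eqref{bar}, a subsequence of $G_j$ converges locally uniformly in $\overline\Omega\setminus\{x_0\}$. Apply Lemma \ref{loc} with $R_j=1/\lambda_j$. Together with Theorem \ref{T1}, it shows that the limit is $G_{x_0}$, that $D\tau(x_0)=\frac{k+1}kb(x_0)=0$, and that
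\begin{equation}\label{rate}
\eps_j\lambda_j^{-a}\to K\tau(x_0).
\end{equation}
In view of \eqref{tight}, the theorem follows. \hfill$\square$

\section{Least Energy Solutions}
\noindent\textbf{Proof of Theorem \ref{T3}.} Write $q=k^*-\eps$ and $\Xi(q)=\log\big(I_0/\|U\|_{L^q(\R^n)}^{k+1}\big)$, so that $\Xi(k^*)=\log\Lambda_0$. Define $e(\eps)$ by
\[
\log\Lambda_\eps=\Xi(q)+\frac{k\eps}{k^*}\Big(\log\frac K\eps+1+e(\eps)\Big).
\]

\step1 We show that $\limsup_{\eps\to0}e(\eps)\le\log\inf_\Omega\tau$ by transplanting $U_\lambda$ along the level sets of the Green function, as in Hersch \cite{He}. Fix a pole, which we take as the origin, and write $G=G_0$ and $\tau=\tau(0)$. For $t<\tau$ let
\[
\psi(t)=-\big(\lambda^2+(\tau-t)^{-2/a}\big)^{-a/2},\qquad\psi'(t)=\big(1+\lambda^2(\tau-t)^{2/a}\big)^{-(a+2)/2}.
\]
Then $\psi$ is convex, $0<\psi'<1$, and $\psi(\Psi+\tau)=U_\lambda$.

Fix a sufficiently negative $t_0$ and a smooth nondecreasing $\chi$, with $\chi(t)=t$ for $t\le t_0-1$ and $\chi(t)=t_0$ for $t\ge t_0$. Define $\phi$ by $\phi'=\psi'\circ\chi$ and $\phi(0)=0$. On $(-\infty,0]$ we have $\phi=\psi+\tau+O(\lambda^2)$. By \eqref{ex}, $w=\phi(G)$ is $C^2$ near the pole, so $w\in\cE(\Omega)$. By \eqref{co} and an integration by parts,
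\[
I(w)=m_0\int_{-\infty}^0\phi'^{\,k+1}=m_0\int_{-\infty}^\tau\psi'^{\,k+1}-m_0\tau+O(\lambda^2)=\lambda^{-a}I_0-m_0\tau+O(\lambda^2).
\]
Moreover $w=U_\lambda+\tau+O(|x|+\lambda^2)$ in $\Omega$. By convexity,
$|w|^q\ge|U_\lambda|^q-q|U_\lambda|^{q-1}(\tau+C|x|+C\lambda^2)$. Hence, as $\lambda,\eps\to0$,
\[
\int_\Omega|w|^q\ge\lambda^{n-aq}\|U\|_q^q\Big(1-\frac{qm_0\tau}{I_0}\lambda^a+o(\lambda^a)\Big).
\]
Since $m_0/I_0=K/k^*$, we obtain
\[
\log Q_\eps(w)\le\Xi(q)+\frac{k\eps}{q}\log\lambda^{-a}+\frac{kK\tau}{k^*}\lambda^a+o(\lambda^a).
\]
The choice $\lambda^{-a}=K\tau/\eps$ gives $e(\eps)\le\log\tau+o(1)$, as claimed. By \eqref{sob} and H\"older's inequality we also have $\Lambda_\eps\ge\Lambda_0-o(1)$. Thus $\Lambda_\eps\to\Lambda_0$, and Theorem \ref{T2} applies to least energy solutions.

\step2 Let $u_j$ be least energy solutions which blow up at $x_0$. Fix $0\le\sigma<1$, and put $q_j=k^*-\eps_j$ and $q_j'=k^*-\sigma\eps_j$. By \eqref{dec}, the derivative of $\log\|v_j\|_q$ in $q$ converges to that of $\log\|U\|_q$, uniformly for $q$ near $k^*$. Using \eqref{res} and \eqref{rate}, we find
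\[
\log\frac{Q_{\eps_j}(u_j)}{Q_{\sigma\eps_j}(u_j)}=\Xi(q_j)-\Xi(q_j')+(1-\sigma)\frac{k\eps_j}{k^*}\log\frac{K\tau(x_0)}{\eps_j}+o(\eps_j).
\]
Since $Q_{\eps_j}(u_j)=\Lambda_{\eps_j}$ and $Q_{\sigma\eps_j}(u_j)\ge\Lambda_{\sigma\eps_j}$, this gives
\begin{equation}\label{tau}
e(\eps_j)-\sigma e(\sigma\eps_j)\ge(1-\sigma)\big(\log\tau(x_0)-1\big)-\sigma\log\sigma+o(1),
\end{equation}
where the terms with a factor $\sigma$ are omitted if $\sigma=0$.

The case $\sigma=0$ shows that $e_*=\liminf_{\eps\to0}e(\eps)$ is finite. Choose $\eps_j$ with $e(\eps_j)\to e_*$. Then \eqref{tau} yields
\[
e_*\ge\log\inf_\Omega\tau-1-\frac{\sigma\log\sigma}{1-\sigma}.
\]
Letting $\sigma\to1$ and using Step 1, we conclude that $e(\eps)\to\log\inf_\Omega\tau$. Finally, apply \eqref{tau} to an arbitrary sequence and let $\sigma\to1$ again. We get $\tau(x_0)\le\inf_\Omega\tau$. \hfill$\square$

\section{The Convex Case}
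\noindent\textbf{Proof of Theorem \ref{T4}.}
\step1 We first check that the moving plane method, in the form of Berestycki and Nirenberg \cite{BN}, applies to a solution $u$ of \eqref{P}. Let $\bar u$ be the reflection of $u$, considered in a cap whose mirror image lies in $\Omega$. The strong maximum principle applies to $\bar u-u$, because the equation is locally uniformly elliptic.

It remains to prove the maximum principle in open subsets $O$ of the cap with small measure. Suppose that $\bar u\le u$ on $\partial O$ and $s=\max_{\overline O}(\bar u-u)>0$. In $O$ we have $S_k[u]^{1/k}-S_k[\bar u]^{1/k}\le C_u(\bar u-u)_+$. Let $\varphi\in\cE(\Omega)$ have density $C_u^k(\bar u-u)_+^k$ in $O$ and zero elsewhere. By superadditivity and (A), $\bar u+\varphi\le u$ in $O$. Then (D) and \eqref{wol} give $s\le\|\varphi\|_\infty\le CC_us|O|^{2/n}$, which is impossible for small $|O|$.

Since $\Omega$ is uniformly convex, the resulting monotonicity has the following consequence, exactly as in \cite{FLN}. There are $\delta,c>0$, depending only on $\Omega$, such that
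\begin{equation}\label{mp}
\big|\{y:d(y)\ge\delta,\ |u(y)|\ge|u(x)|\}\big|\ge c\qquad\text{whenever }d(x)<2\delta .
\end{equation}
In particular, $|u_j|$ has a maximum point $x_j$ with $d(x_j)\ge\delta$.

\step2 Let $w$ be a positive multiple of a solution, with $\int_{\{d\ge\delta/2\}}|w|\ge c_0$. Since $|w|$ is superharmonic, the weak Harnack inequality and Hopf's barrier give $|w|\ge c\,d$. Fix $z\in\Omega$ and take $Z=-(x-z)$. Then $\Omega_t$ is a shrunken copy of $\Omega$, at distance at least $ct$ from $\partial\Omega$. Lemma \ref{glob} applies with a negative constant $C_*$. Since $I(w)\le\|w\|_\infty\int S_k[w]$, it gives
\begin{equation}\label{low}
\eps\|w\|_\infty\ge c(c_0,\Omega)>0 .
\end{equation}
If a subsequence of $M_j$ were bounded, then by (C) we could take $w=u_j/M_j$, and \eqref{low} would contradict $\eps_j\to0$. Hence $M_j\to\infty$.

\step3 Use the notation \eqref{res}. Apply Lemma \ref{simple} with $L_j=\delta/\lambda_j$ and Lemma \ref{loc} with $R_j=1/\lambda_j$. Along a subsequence, they give $\eps_j\lambda_j^{-a}\le C$, so that $M_j^{\eps_j}\to1$ and $G_j=(1+o(1))M_j^{1/k}u_j$. They also show that $G_j$ has a nonzero $L^1$ limit near $\lim x_j$. By subharmonicity we may assume that $G_j\to G$ in $L^1_{loc}(\Omega)$.

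By \eqref{mp}, $G_j$ is uniformly bounded in $\{d<2\delta\}$. Note that $S_k[G_j]=\kappa\lambda_j^{ap-n}|G_j|^p$ tends to zero wherever $G_j$ is bounded. Together with (A), this shows that $\int_\Omega S_k[G_j]\le C$.

In the present variables, Lemma \ref{reg} says that $G_j$ is uniformly bounded in $B_r(\xi)$ provided that $B_{2r}(\xi)\Subset\Omega$ and
\begin{equation}\label{small}
\Big(\frac1\kappa\int_{B_{2r}(\xi)}S_k[G_j]\Big)^2\ \sup_{B_{2r}(\xi)}\frac{|u_j|}{M_j}\le\eta_1 .
\end{equation}
Let $\xi_1,\dots,\xi_N$ be the atoms of $\mu_k[G]$ of mass at least $\kappa\sqrt{\eta_1}$. Away from these points $G_j$ is locally bounded. So $\mu_k[G]$ is supported on them, and $N\ge1$. By (C) and \eqref{bar}, $G_j\to G$ locally uniformly in $\overline\Omega\setminus\{\xi_1,\dots,\xi_N\}$.

\step4 Let $M_{ij}=|u_j(x_{ij})|$ be the maximum of $|u_j|$ on a small fixed ball about $\xi_i$. Then $M_{ij}\ge cM_j$, since otherwise \eqref{small} would hold along a subsequence and $\xi_i$ would not be an atom. It follows that $x_{ij}\to\xi_i$, and we may assume that $(M_j/M_{ij})^{1/k}\to\alpha_i\in[1,\infty)$.

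Rescale $u_j$ about $x_{ij}$ with $M_{ij}$ in place of $M_j$, and apply Lemmas \ref{simple} and \ref{loc}. The limit function is $G(\xi_i+\cdot)/\alpha_i$. Thus $\mu_k[G](\{\xi_i\})=m_0\alpha_i^k$, the linear term of $G$ at $\xi_i$ vanishes, and $\eps_jM_{ij}^{(k+1)/k}\to K\tau_i$. This proves (ii) and the formulas in (iii). The positivity of $\tau_i$ follows from \eqref{low} with $w=G_j$.

Finally, by Lemmas \ref{bub} and \ref{simple}, a small ball about each $\xi_i$ contributes $I_0+o(1)$ to $I(u_j)$. Since $u_j\to0$ uniformly outside these balls, (i) follows. \hfill$\square$

\begin{thebibliography}{99}\small
\bibitem{AP} F. V. Atkinson, L. A. Peletier, Elliptic equations with nearly critical growth, J. Differential Equations 70 (1987).
\bibitem{BLR} A. Bahri, Y. Y. Li, O. Rey, On a variational problem with lack of compactness: the topological effect of the critical points at infinity, Calc. Var. Partial Differential Equations 3 (1995).
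\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991).
\bibitem{BP} H. Brezis, L. A. Peletier, Asymptotics for elliptic equations involving critical growth, in: Partial Differential Equations and the Calculus of Variations, Vol. I, Birkh\"auser, 1989.
\bibitem{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations III, Acta Math. 155 (1985).
\bibitem{CGY} K.-S. Chou, D. Geng, S.-S. Yan, Critical dimension of a Hessian equation involving critical exponent and a related asymptotic result, J. Differential Equations 129 (1996).
\bibitem{CW} K.-S. Chou, X.-J. Wang, A variational theory of the Hessian equation, Comm. Pure Appl. Math. 54 (2001).
\bibitem{DFGQ} W. Dai, J. Fu, C. Gui, G. Qin, Optimal rigidity results for the $k$-Hessian equation of Lane--Emden type, arXiv:2608.04422.
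\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982).
\bibitem{FW} M. Flucher, J. Wei, Semilinear Dirichlet problem with nearly critical exponent, asymptotic location of hot spots, Manuscripta Math. 94 (1997).
\bibitem{GMZ} Z. Gao, X.-N. Ma, D. Zhang, The Dirichlet problem of the homogeneous $k$-Hessian equation in a punctured domain, arXiv:2303.07976.
\bibitem{GT} M. Grossi, F. Takahashi, Nonexistence of multi-bubble solutions to some elliptic equations on convex domains, J. Funct. Anal. 259 (2010).
\bibitem{Han} Z.-C. Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991).
\bibitem{HK} R. He, W. Ke, On the Hessian Hardy--Sobolev inequality and related variational problems, arXiv preprint, 2025.
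\bibitem{He} J. Hersch, Transplantation harmonique, transplantation par modules, et th\'eor\`emes isop\'erim\'etriques, Comment. Math. Helv. 44 (1969).
\bibitem{La} D. A. Labutin, Potential estimates for a class of fully nonlinear elliptic equations, Duke Math. J. 111 (2002).
\bibitem{Li} Y. Y. Li, Prescribing scalar curvature on $S^n$ and related problems, Part I, J. Differential Equations 120 (1995).
\bibitem{MZ} S. Ma, S. Zang, Isolated singularities of $k$-Hessian equations, arXiv:2610.29079.
\bibitem{PV} N. C. Phuc, I. E. Verbitsky, Quasilinear and Hessian equations of Lane--Emden type, Ann. of Math. 168 (2008).
\bibitem{Rey} O. Rey, Proof of two conjectures of H. Brezis and L. A. Peletier, Manuscripta Math. 65 (1989).
\bibitem{Sa} O. Savin, Small perturbation solutions for elliptic equations, Comm. Partial Differential Equations 32 (2007).
\bibitem{Tr} N. S. Trudinger, Weak solutions of Hessian equations, Comm. Partial Differential Equations 22 (1997).
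\bibitem{TW1} N. S. Trudinger, X.-J. Wang, Hessian measures I, Topol. Methods Nonlinear Anal. 10 (1997).
\bibitem{TW2} N. S. Trudinger, X.-J. Wang, Hessian measures II, Ann. of Math. 150 (1999).
\bibitem{TW3} N. S. Trudinger, X.-J. Wang, Hessian measures III, J. Funct. Anal. 193 (2002).
\bibitem{Tso} K. Tso, Remarks on critical exponents for Hessian operators, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).
\bibitem{W94} X.-J. Wang, A class of fully nonlinear elliptic equations and related functionals, Indiana Univ. Math. J. 43 (1994).
\bibitem{W09} X.-J. Wang, The $k$-Hessian equation, in: Geometric Analysis and PDEs, Lecture Notes in Math. 1977, Springer, 2009.
\bibitem{Zh} Y. R.-Y. Zhang, Critical $p$-Laplace equations with monotone coefficients: Liouville classification and a Schoen-type Harnack inequality, arXiv:2608.09113.
\end{thebibliography}
\end{document}
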